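\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}

\title{Lattice derivatives and computation of totalistic cellular automata
with a constant number of operations per cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent The number of Boolean operations needed to update a totalistic
cellular automaton is bounded independently of the interaction range.
The neighborhood may be any dilation of a fixed lattice polytope, in any
dimension; the Moore and von Neumann neighborhoods are included. If the table
of the rule changes value $k$ times, one step costs $O(\log^{D+1}(k+2))$
operations per cell, where $D$ is the number of edge directions of the
polytope. Majority, twisted majority and Larger than Life rules thus cost
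$O(1)$ operations per cell, which is optimal. For a neighborhood of $n$ cells,
the best known expressions for a single cell take $4.5n+o(n)$ operations, and
running sums take $\Theta(\log n)$ per cell. The saving comes from sorting the
neighborhood totals by means of their lattice derivatives, without computing
most of the totals themselves.
\end{abstract}

\section{Introduction}
The starting point of this work is the use of derivatives to shorten the
computation of cellular automata, proposed by F.~Bagnoli~\cite{Bagnoli} after
a definition of G.~Vichniac~\cite{Vichniac}. In a totalistic cellular automaton
(CA) the next state of a cell is a function of the number $T$ of ones among
its $n$ neighbors. In multi site coding (MSC) the update is written as a fixed
sequence of bitwise operations, so that all the bits of a computer word do
useful work. The cost of a simulation is then the length of this sequence
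divided by the number of cells that it updates.

In Ref.~\cite{Bagnoli} the MacLaurin expansion of the rule, together with its
symmetry, reduces this cost to 50 operations for a generic totalistic rule with
$n=8$ and to 57 with $n=9$. For large $n$, the best known expression for one
cell has $4.5n+o(n)$ binary gates. It is due to Demenkov, Kojevnikov, Kulikov
and Yaroslavtsev~\cite{DKKY}; see Refs.~\cite{GKL,Sergeev} for the present
state of that problem. Any method that treats the cells separately needs at
least $n-1$ operations for a nonconstant rule, and about $2.5n$ for
majority~\cite{Stockmeyer}.

Much more is gained by sharing work among overlapping neighborhoods.
Running sums, or summed-area tables~\cite{Crow}, give all the totals with a
constant number of additions per cell. The numbers have $\Theta(\log n)$ bits,
so a threshold rule costs $\Theta(\log n)$ Boolean operations per cell in this
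way. An arbitrary rule can then be applied to all the totals together by a
batched table look-up, at polylogarithmic cost (see Ref.~\cite{HR} and
Section~2). These are the best general bounds known to us. A constant cost is
known for the AND and the OR of a rectangular
window~\cite{vanHerk,GilWerman}, where nothing has to be counted.

We show that the dependence on $n$ can be removed. The cost is bounded in terms
of the number of jumps in the table of the rule, and it is constant when this
number is bounded. This cannot be done by writing down the totals, which
already have $\Theta(\log n)$ bits each. Instead, we compare nearby totals with
each other. Such a comparison asks for the sign of a lattice derivative of $T$.
Derivatives are compared in turn by means of higher derivatives, and those of
the highest order are small numbers. Once a list has been sorted, a small
sample of it decides almost all the answers. Only the sample, and the entries
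that it leaves undecided, are examined with greater precision.

The idea of replacing comparisons of sums by comparisons of differences goes
back to Fredman~\cite{Fredman}. Sorting followed by inference from a few
comparisons is used for decision trees in Refs.~\cite{GP,KLM}. In those models
the inference is free and a comparison has unit cost, whereas here every bit
operation is counted and the program cannot branch.

Section~2 fixes the notation and collects some standard circuits.
Section~3 introduces the lattice derivatives and shows how their precision is
increased. The algorithm and its cost are given in Section~4. Section~5
treats some known models, and the last section discusses the scope of the
result.

\section{General definitions}
A \emph{program} is a fixed sequence of AND, OR, XOR and NOT operations on input
bits, constants and earlier results, that is, a Boolean circuit. Its cost is the
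number of operations. Executed on words, it processes one independent input for
each bit of the word. Logarithms are in base two.

We fix a $d$-dimensional convex polytope $P$ with vertices in $\Z^d$. The
neighborhood of range $r\ge1$ is
\[
  K_r = rP\cap\Z^d, \qquad n=|K_r|=\Theta(r^d).
\]
Let $D\ge d$ be the number of directions of the edges of $P$, parallel edges
being counted once. The Moore neighborhood corresponds to $P=[-1,1]^d$, with
$D=d$. The von Neumann neighborhood corresponds to the cross-polytope, with
$D=d(d-1)$ for $d\ge2$. \emph{All the constants in the $O$ notation depend
only on $P$.}

A totalistic rule $f:\{0,\dots,n\}\to\{0,1\}$ maps a configuration $a$ to
\[
  a'(x)=f\bigl(T(x)\bigr), \qquad T(x)=\sum_{y\in K_r}a(x+y).
\]
A \emph{jump} of $f$ is a point $\theta\in\{1,\dots,n\}$ where the derivative
$f(\theta-1)\oplus f(\theta)$ equals one. Let $k$ be the number of jumps, and
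let the \emph{rank} $\rho(u)$ of an integer $u$ be the number of jumps
$\theta\le u$. Then
\begin{equation}
  f(T)=f(0)\oplus\bigl(\rho(T)\bmod 2\bigr), \label{rank}
\end{equation}
so it is enough to compute the ranks of the totals.

We use three standard tools. First, integers of $b$ bits can be added,
subtracted, compared, conditionally exchanged, and multiplied or divided by a
fixed constant in $O(b)$ operations.

Second, any $m$ elements of a totally preordered set can be sorted by a fixed
network with $O(\log m)$ layers, each made of disjoint comparators~\cite{AKS}.
Hence $m$ records of $b\ge\log m$ bits are sorted according to a key that they
contain in
\begin{equation}
  O(mb\log m) \label{sort}
\end{equation}
operations. Sorting on a flag moves the flagged records to the front. If each
record carries its original position, a further sort restores the original
order.

Third, the same cost~\eqref{sort} covers $m$ look-ups in a table with at most
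$m$ entries, when addresses and contents have $O(b)$ bits. One sorts the
requests and the entries together by address, with each entry ahead of the
requests for it. A scan copies each entry to these requests, and the sort is
undone.

\section{Lattice derivatives}
For a function $F:\Z^d\to\Z$ and a vector $v\in\Z^d$ we define the shift $z^v$
and the derivative $\Delta_v$ by
\[
  (z^vF)(x)=F(x+v), \qquad \Delta_v=z^v-1.
\]
These operators commute, and they can be manipulated as Laurent polynomials in
$d$ variables. For $t>0$,
\begin{equation}
  \Delta_{tv}=\bigl(1+z^v+\dots+z^{(t-1)v}\bigr)\Delta_v,
  \qquad \Delta_{-v}=-z^{-v}\Delta_v. \label{multiple}
\end{equation}
Thus, for every integer $t$, the operator $\Delta_{tv}$ is $\Delta_v$ multiplied
by a signed sum of $|t|$ shifts.

A suitable derivative of $T$ depends on a bounded number of cells, whatever
the range. For the Moore neighborhood this is the identity behind summed-area
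tables,
\[
  \prod_{i=1}^d(z_i-1)\sum_{y\in K_r}z^y
  =\prod_{i=1}^d\bigl(z_i^{r+1}-z_i^{-r}\bigr).
\]
In general it follows from Brion's theorem~\cite{Brion,BeckRobins}, which we use
in the following form. As rational functions,
\[
  \sum_{y\in K_r}z^y=\sum_{v\text{ vertex of }P}z^{rv}\,G_v(z),
\]
where $G_v$ is the generating function of the lattice points of the cone spanned
by $P-v$. It does not depend on $r$, and it is an integer Laurent polynomial
divided by $\prod_u(1-z^u)$, where $u$ runs over the primitive vectors of the
edges leaving $v$.

\begin{lemma}\label{local}
There are vectors $e_1,\dots,e_D\in\Z^d$, an integer linear form $\varphi$, an
integer $w>0$ and integer Laurent polynomials $p_v$, all independent of $r$,
such that $\varphi(e_j)=w$ for every $j$ and
\[
  \Delta_{e_1}\cdots\Delta_{e_D}T=\sum_v z^{rv}p_v(z)\,a .
\]
\end{lemma}
\begin{proof}
Take a primitive vector $u_j$ in each edge direction. Choose $\varphi$ nonzero
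on all of them, let $w$ be the least common multiple of the $|\varphi(u_j)|$,
and put $e_j=(w/\varphi(u_j))\,u_j$. By Eq.~\eqref{multiple}, $\Delta_{e_j}$ is
divisible by $1-z^{u_j}$ and by $1-z^{-u_j}$. The edges leaving one vertex have
different directions. Therefore $\Delta_{e_1}\cdots\Delta_{e_D}$ clears the
denominator of each $G_v$.
\end{proof}

We update the lattice in cubic tiles of side $r$. The new states of a tile depend
only on a patch of side $O(r)$, and we replace the configuration by zero outside
this patch. It remains to treat one patch. For a suitable $N=\Theta(r)$ and a
constant $H$ we have the following two facts.
\begin{itemize}
\item[(F1)] $T$ vanishes outside a cube $\Omega$ of side $N$, and $|T|\le N^d$.
\item[(F2)] The function $h=\Delta_{e_1}\cdots\Delta_{e_D}T$ satisfies
$|h|\le H$, and each of its values costs $O(1)$ operations.
\end{itemize}
Nothing else about $T$ will be used. Let $\Omega'$ be a cube of side $O(N)$ that
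contains $\Omega$, large enough that, for all $1\le R\le N$, every derivative of
$T$ along some of the vectors $Re_1,\dots,Re_D$ vanishes outside it.

Derivatives are inverted by running sums, which can be restricted to a periodic
subset of the lattice.

\begin{lemma}\label{integrate}
Let $1\le R\le N$, let $M\ge2$ be a power of two, and let $X\subseteq\Z^d$ be
invariant under the translations $\pm Re_j$. From the values of
$\Delta_{Re_1}\cdots\Delta_{Re_D}T$ modulo $M$ on $X$, one obtains those of $T$
modulo $M$ on $X$ in $O(|X\cap\Omega'|\log M)$ operations.
\end{lemma}
\begin{proof}
Put $F_j=\Delta_{Re_{j+1}}\cdots\Delta_{Re_D}T$, so that $F_0$ is given and
$F_D=T$. Every $F_j$ vanishes outside $\Omega'$. For $j=1,\dots,D$, apply
\[
  F_j(x)=F_j(x+Re_j)-F_{j-1}(x)
\]
to the points of $X\cap\Omega'$ in order of decreasing $\varphi(x)$.
\end{proof}

With $R=1$, $X=\Z^d$ and $M$ the least power of two above $2N^d$, the lemma gives
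all the totals. A batched look-up in the table of $\rho$ then gives their ranks,
at a total cost of
\begin{equation}
  O\bigl(N^d\log^2 (N+1)\bigr). \label{direct}
\end{equation}
We call this combination of known techniques the \emph{direct method}.

\paragraph{Scales.}
Let $\gamma_*$ be a large constant depending only on $P$; it has to satisfy a
few inequalities, which are indicated where they are used. Let $\gamma_0$ be the
least power of two not smaller than $\gamma_*$ and $(k+2)^4$, and put
$\gamma_{s+1}=\gamma_s^2$. At scale $s$, writing $\gamma=\gamma_s$, we define
\[
  g_j=\gamma^{2^{j+1}}\quad(1\le j\le D),\qquad
  R=g_D,\qquad V=R^d,\qquad M=R^{D+1}.
\]
We add the index $s$ to $R$, $V$ and $M$ when necessary. All these quantities
are squared in passing to the next scale. The exponents are chosen so that
\begin{equation}
  g_1\cdots g_j=g_{j+1}/\gamma^4 \qquad(0\le j<D). \label{growth}
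\end{equation}
We take $\gamma_*$ large enough that $R>2H+2^{D+1}$.

If $R_0>N$, then $\log(N+1)=O(\log(k+2))$ and the direct method will suffice.
We assume from now on that $R_0\le N$, and call $S$ the last scale with
$R_S\le N$. The \emph{blocks} of scale $s\le S$ are the cubes $Rm+[0,R)^d$,
$m\in\Z^d$, that meet $\Omega$. There are $O(N^d/V)$ of them, and for $s<S$ each
lies in a block of the next scale.

Define the \emph{height} of a point as $\lambda(x)=\lfloor\varphi(x)/w\rfloor$.
Then $\lambda(x+e_j)=\lambda(x)+1$ for every $j$. In a cube of side $B\ge g$,
\begin{equation}
  \#\{x:\lambda(x)\equiv c \pmod g\}=O(B^d/g)\qquad\text{for every }c.
  \label{count}
\end{equation}
Indeed, take a coordinate axis on which $\varphi$ is not constant. Along a line
of the cube parallel to it, $\lambda$ stays in an interval of length $O(B)$ and
takes each value at most $w$ times.

\paragraph{Queries and anchors.}
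A \emph{query} of order $j$, $0\le j\le D$, at scale $s$ is a tuple of a base
point and $j$ integers,
\[
  q=(x;t_1,\dots,t_j),\qquad |t_i|<g_i .
\]
Its \emph{value} is the derivative
\[
  \val(q)=\bigl(\Delta_{t_1e_1}\cdots\Delta_{t_je_j}T\bigr)(x),
\]
and its \emph{residue} is $\val(q)\bmod M$. A query of order zero has value
$T(x)$. At the other extreme, Eq.~\eqref{multiple} and (F2) give
\begin{equation}
  |\val(q)|\le HR^D<M/2 \qquad\text{for $q$ of order $D$}, \label{small}
\end{equation}
so that the residue of such a query determines its value.

For $j<D$, write $t=(t_1,\dots,t_j)$ and let $\sigma\in[0,g_{j+1})$ be the
remainder of $\lambda(x)$ modulo $g_{j+1}$. The \emph{anchor} of $q=(x;t)$ is
\[
  A(q)=(x-\sigma e_{j+1};\,t).
\]
The height of its base point is a multiple of $g_{j+1}$. By the definition of
the derivative,
\begin{equation}
  \val(q)=\val\bigl(A(q)\bigr)-\val(x;t,-\sigma). \label{taylor}
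\end{equation}
If $q'=(x';t)$ has the same anchor as $q$, with remainder $\sigma'$, then
$x'=x+(\sigma'-\sigma)e_{j+1}$ and
\begin{equation}
  \val(q')-\val(q)=\val(x;t,\sigma'-\sigma). \label{compare}
\end{equation}
In both equations the last term is the value of a query of order $j+1$, of the
same scale and with the same base point $x$.

There are few anchors. Consider all the queries of order $j<D$ based in one
block. The base points of their anchors lie in a cube of side $O(R)$. By
Eqs.~\eqref{count} and~\eqref{growth}, the number of these anchors is at most
\begin{equation}
  2^jg_1\cdots g_j\cdot O(V/g_{j+1})=O(V/\gamma^4)\le V/\gamma^3,
  \label{anchors}
\end{equation}
where the last step holds for $\gamma_*$ large. The \emph{table} of a block
lists the values of these anchors, of all orders $j<D$, modulo $M^2=M_{s+1}$.

A query based in a given block is stored with its base point relative to the
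corner of the block. The query, its anchor and its residue then have
$O(\log\gamma)$ bits. The remainder $\sigma$ and the anchor are computed in
$O(\log\gamma)$ operations, since the value of $\varphi$ at the corner, modulo
$wR$, is a constant of the program.

The tables allow us to double the precision of a query.

\begin{lemma}\label{lift}
Suppose that the table of a block of scale $s\le S$ is available. For a query
based in the block, the value modulo $M^2$ can be obtained from the residue. The
cost is $O(\log\gamma)$ for a query fixed in advance, and
$O((V/\gamma)\log^2\gamma)$ for a list of at most $V/\gamma$ variable queries of
the same order.
\end{lemma}
\begin{proof}
Let $q_j$ be the given query, of order $j$. For $i=j,\dots,D-1$, let $q_{i+1}$ be
the query in the last term of Eq.~\eqref{taylor} applied to $q_i$. Thus
\[
  \val(q_i)+\val(q_{i+1})=\val\bigl(A(q_i)\bigr),
\]
and the right-hand side is in the table. Using these relations modulo $M$ with
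increasing $i$, we find the residue of $q_D$. By Eq.~\eqref{small} this gives
$\val(q_D)$ exactly. Using the same relations modulo $M^2$ with decreasing $i$,
we find $\val(q_j)$ modulo $M^2$.

For a fixed query, the required table entries are known in advance. For variable
queries they are fetched by at most $D$ batched look-ups, whose cost is given by
Eqs.~\eqref{sort} and~\eqref{anchors}.
\end{proof}

\begin{lemma}\label{tables}
The residues $T(x)\bmod M_0$ at all the points, and the tables of all the blocks
of the scales $0,\dots,S$, can be computed in $O(N^d\log\gamma_0)$ operations.
\end{lemma}
\begin{proof}
The residues modulo $M_0$ come from (F2) and Lemma~\ref{integrate} with step one.
Suppose that the tables of the scales below $s$ are known. With the parameters
of scale $s$, let $X$ be the set of the points whose height is within
$g_j/\gamma^4$ of a multiple of $g_j$, for at least one $j\in\{1,\dots,D\}$.
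Each $g_j$ divides $R$, so $X$ is invariant under the translations $\pm Re_i$.
Since $g_j\le N$, Eq.~\eqref{count} gives
\[
  |X\cap\Omega'|=O(N^d/\gamma^4).
\]

For each $x\in X\cap\Omega$, apply Lemma~\ref{lift} to the fixed query $(x)$ of
order zero at the scales $0,\dots,s-1$ in turn. This gives $T(x)\bmod M$ at a
cost $O(\sum_{u<s}\log\gamma_u)=O(\log\gamma)$. Outside $\Omega$ we have $T=0$.

For $x\in X$, the derivative $U(x)=(\Delta_{Re_1}\cdots\Delta_{Re_D}T)(x)$ is a
signed sum of $2^D$ values of $T$ on $X$, so we obtain it modulo $M$. By
Eq.~\eqref{multiple}, $|U|\le HR^D<M/2$, and hence we know $U$ exactly on $X$.
Lemma~\ref{integrate} now gives $T$ modulo $M^2$ on $X$.

Finally, the value of an anchor of order $j<D$ is a signed sum of $2^j$ values of
$T$. The heights of the corresponding points differ from a multiple of $g_{j+1}$
by at most
\[
  \sum_{i\le j}(g_i-1)\le g_1\cdots g_j=g_{j+1}/\gamma^4,
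\]
so these points belong to $X$. Each table entry therefore costs $O(\log\gamma)$
further operations. By Eq.~\eqref{anchors}, the whole scale costs
$O(N^d\gamma^{-3}\log\gamma)$, and the sum over the scales is $O(N^d)$.
\end{proof}

\section{Totalistic rules}
We are now ready for the main result.

\begin{theorem}
For every $P$ there is a constant $C$ with the following property. Let $r\ge1$,
and let $f$ be a totalistic rule on $K_r$ with $k$ jumps. One step of the
automaton on a periodic lattice of side $L\ge r$ is computed by a program with
at most
\[
  C\,\min\bigl\{\log^{D+1}(k+2),\ \log^2 n\bigr\}
\]
operations per cell. In particular, if $k$ is bounded, the cost per cell is
bounded independently of the range.
\end{theorem}

The lattice is covered by $\lceil L/r\rceil^d\le(2L/r)^d$ tiles, and
$N=\Theta(r)$. The direct method~\eqref{direct} gives the second term of the
minimum, and also the first when $R_0>N$. By Eq.~\eqref{rank}, it remains to
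compute the ranks of all the totals of one patch in $O(N^d\log^{D+1}\gamma_0)$
operations when $R_0\le N$. We begin by computing the residues and the tables of
Lemma~\ref{tables}.

\paragraph{Batches.}
The \emph{answer} to a query is the rank of its value if the order is zero, and
the sign of its value ($-1$, $0$ or $1$) otherwise. In both cases the answer is a
nondecreasing function of the value, with at most $\gamma_0$ possible results.

A \emph{batch} of order $j$ and scale $s\le S$ consists of one list of $Q_s$
slots for each block, where
\[
  Q_0=V_0,\qquad Q_s=V_s/\gamma_{s-1}\quad(s\ge1).
\]
A slot is either marked as empty, or holds a query of order $j$ based in the
block, together with its residue. Note that $V/\gamma\le Q\le V$ at every scale,
and that $\gamma$ divides $Q$. Our task is to answer a single batch of order zero
and scale zero, the one that contains all the points of all the blocks.

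A batch is answered with the help of \emph{calls} to the next scale. In one call,
every block of scale $s$ submits a list of $V_s/\gamma_s$ slots, all the queries
having the same order. Their residues are extended to $M_{s+1}$ by
Lemma~\ref{lift}. There are then two cases.

If $s<S$, the queries are also valid at scale $s+1$. We concatenate the lists of
the small blocks contained in each large one, adjust the relative coordinates,
and use empty slots for the small cubes that miss $\Omega$. This gives
$V_{s+1}/\gamma_s=Q_{s+1}$ slots per large block. The result is a batch of scale
$s+1$, which is answered recursively.

If $s=S$, then $R_{S+1}>N$. By (F1) and $D\ge d$, every query satisfies
\[
  |\val(q)|\le 2^DN^d<M_{S+1}/2 .
\]
The extended residue therefore gives the exact value. The answer follows by
comparison with zero or with the $k$ jumps, in $O((k+1)\log\gamma_S)$ operations
per slot. We count this work as belonging to scale $S+1$.

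\paragraph{Answering a batch.}
A batch of order $D$ is answered directly from its residues, by
Eq.~\eqref{small}. For order $j<D$, all the blocks perform the following three
steps together.

\emph{Step 1: sorting.} Sort the list by anchor, in any fixed order of the
anchors, and for equal anchors by value. Empty slots go last. We run the sorting
network one layer at a time. A comparator whose inputs have different anchors,
or that has an empty input, is decided at once. Every other comparator needs the
sign of the difference in Eq.~\eqref{compare}. This is the answer to a query of
order $j+1$ based in the same block, whose residue is the difference of the two
known residues. The queries of one layer, padded with empty slots, form a batch
of order $j+1$ and of the same scale, which is answered recursively.

\emph{Step 2: sampling.} Cut the sorted list into $Q/\gamma\le V/\gamma$ groups of
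$\gamma$ consecutive slots. Use one call to answer the first slot of every group,
and another to answer the last.

Define the \emph{label} of a query as the pair formed by its anchor and its
answer, and give the empty slots a label of their own. The answer is monotone in
the value, so the slots with a given label form an interval of the sorted list.
If the two ends of a group have the same label, the whole group has this label
and is answered. Otherwise we call the group \emph{mixed}.

\emph{Step 3: the mixed groups.} By Eq.~\eqref{anchors}, the queries of a list
have at most $(V/\gamma^3)\,\gamma=V/\gamma^2$ different labels. Hence the label
changes at most $V/\gamma^2$ times along the list, including the change to empty
slots. Every mixed group contains one of these changes. The mixed groups
therefore contain at most $V/\gamma$ slots, whatever the configuration. Move
these slots to the front by a sort, and answer them with a third call. Finally,
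return all the answers to their original positions.

Each recursive step either increases the order at the same scale or increases
the scale. The recursion therefore ends, and the answers are correct by
induction. Empty slots go through the same operations as the others. The
sequence of sorts, batches and calls is independent of the configuration, so the
procedure is a program in the sense of Section~2.

\paragraph{Number of operations.}
Fix a scale $s\le S$ and put $\ell=\log\gamma$. Let $W_j$ be the cost per block of
answering a batch of order $j$. It includes the batches of higher order generated
at the same scale and the preparation of the calls, but excludes the work done at
higher scales. Let $c_j$ be the total number of calls made to scale $s+1$ in
answering this batch.

The records have $O(\ell)$ bits and the network has $O(\ell)$ layers. Preparing a
call costs $O((V/\gamma)\ell^2)=O(Q\ell^2)$ per block, by Lemma~\ref{lift}. We
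obtain
\[
\begin{aligned}
  W_D&=O(Q\ell), &\qquad W_j&\le O(\ell)\,W_{j+1}+O(Q\ell^2),\\
  c_D&=0, & c_j&\le O(\ell)\,c_{j+1}+3 .
\end{aligned}
\]
Consequently, for all $j$,
\begin{equation}
  W_j=O(Q\ell^{D+1}),\qquad c_j=O(\ell^{D-1}). \label{work}
\end{equation}
The constants in Eq.~\eqref{work} do not depend on $\gamma$. We can thus take
$\gamma_*$ large enough that $c_j\le\gamma^{1/4}$ and $\ell^{D+1}\le\gamma^{1/4}$
at every scale.

There are $O(N^d/V_0)$ blocks at scale zero, and $Q_0=V_0$. The work at this
scale is therefore
\[
  O\bigl(N^d\log^{D+1}\gamma_0\bigr).
\]
For $1\le s\le S+1$, the total number of calls that enter scale $s$ is at most
\[
  \prod_{u<s}\gamma_u^{1/4}=(\gamma_s/\gamma_0)^{1/4}\le\gamma_{s-1}^{1/2}.
\]
If $s\le S$, the work at scale $s$ for one such call is
\[
  O(N^d/V_s)\cdot O\bigl(Q_s\log^{D+1}\gamma_s\bigr)
  =O\!\left(\frac{N^d\log^{D+1}\gamma_{s-1}}{\gamma_{s-1}}\right)
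  =O\bigl(N^d\gamma_{s-1}^{-3/4}\bigr).
\]
The whole scale thus costs $O(N^d\gamma_{s-1}^{-1/4})$, and the sum over $s$ is
$O(N^d)$. At scale $S+1$ each call has $O(N^d/\gamma_S)$ slots. Since
$k+1\le\gamma_S^{1/4}$, this last scale costs
\[
  \gamma_S^{1/2}\cdot O(N^d/\gamma_S)\cdot O\bigl((k+1)\log\gamma_S\bigr)=O(N^d).
\]
Adding the cost of Lemma~\ref{tables}, the total is $O(N^d\log^{D+1}\gamma_0)$.
As $\log\gamma_0=O(\log(k+2))$, the theorem is proved. \qed

\medskip
For bounded $k$ the order of the bound cannot be improved. A nonconstant
symmetric function depends on all its $n\ge2$ arguments. When $L$ is large
compared with $r$, different cells have different neighborhoods. Their new
states are then distinct functions, none of which is an input bit, and so at
least one operation per cell is necessary.

\section{Some applications}
We start with the majority rule, which has $k=1$ and is also the median filter
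of a binary image. Its cost is $\Theta(1)$ per cell, for Moore and von Neumann
neighborhoods of any range in any fixed dimension. The same holds for every
nonconstant threshold rule.

The twisted majority rule M46789, computed in Ref.~\cite{Bagnoli}, extends to
any odd $n\ge5$ as
\[
  f(T)=\begin{cases}
     1 & \text{if $T=(n-1)/2$ or $T\ge(n+3)/2$,}\\
     0 & \text{otherwise.}
  \end{cases}
\]
It has three jumps for every $n$, so its cost is again $\Theta(1)$.

In the Larger than Life family~\cite{Evans}, a dead cell is born if $T$ lies in
one interval, and a live cell survives if $T$ lies in another. Let $f_0$ and $f_1$
be the indicator functions of the two intervals, each with at most two jumps.
Expanding in the central cell $c$, as is done for Life in Ref.~\cite{Bagnoli},
we have
\[
  c'=f_0(T)\oplus\Bigl(c\wedge\bigl(f_0(T)\oplus f_1(T)\bigr)\Bigr).
\]
Two applications of the theorem and three more operations per cell perform the
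update. A single constant therefore bounds the cost per cell of all Larger than
Life rules, for every range and every choice of the intervals. In the same way,
any Boolean combination of a bounded number of threshold tests costs $O(1)$ per
cell, even if the tests use neighborhoods of different shapes and ranges.

The last example is a probabilistic totalistic CA whose transition probability,
as a function of $T$, changes value at $k$ points. The algorithm computes the
full rank of $T$ among these points, and not only its parity. If $k+1$ random bits
with the required probabilities are supplied at each cell, the rank selects the
right one in $O(k+1)$ further operations. The cost is once more independent of
the range.

\section{Conclusions}
For neighborhoods obtained by dilating a lattice polytope, we have bounded the
bitwise cost of a totalistic CA in terms of the number of jumps of its rule
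alone. For rules with a bounded number of jumps the cost per cell is
$\Theta(1)$. This improves on the linear cost of expressions for a single cell
and on the logarithmic cost of running sums, and it is optimal up to a constant.

The result concerns the update of the whole lattice. It leaves unchanged the
bound $4.5n+o(n)$ for one isolated symmetric function. When the number of jumps
is a positive power of $n$, the theorem gives only the $O(\log^2 n)$ bound of the
direct method. Our constants are very large, and for neighborhoods of a few cells
the explicit expressions of Ref.~\cite{Bagnoli} remain far shorter. It would be
interesting to know whether the dependence on $k$ is necessary, and whether a
constant cost is possible for circular neighborhoods, whose number of edge
directions grows with the range.

\end{document}
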